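\documentclass[oneside]{amsart}
\usepackage{amssymb,mathrsfs,bm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Um}{\mathbf{U}}
\newcommand{\Uq}{\mathbf{U}_q}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\bi}{\bm{i}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Orthogonal decompositions and the dual canonical basis]{Orthogonal tensor product decompositions of $\Uq^-$ and the dual canonical basis}
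\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kimura and Tanisaki proved a tensor product decomposition of $\Uq^-$ and of its integral forms for each Weyl group element. Over $\mathbb{Q}(q)$ such a decomposition exists for every graded coideal subalgebra. We prove that it holds over $\mathbb{Z}[q^{\pm1}]$ if and only if both factors are compatible with the dual canonical basis. For every symmetric Kac-Moody algebra we classify these integral decompositions: they correspond bijectively to the biconvex sets of positive roots.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak{g}$ be a symmetrizable Kac-Moody Lie algebra and let $\Um=\Uq^-$ be the negative half of its quantized enveloping algebra. For a Weyl group element $w$, Kimura \cite{Kim2} and Tanisaki \cite{Tan} proved that multiplication
\begin{equation}\label{eq:KT}
(\Uq^-\cap T_w\Uq^{\geq0})\otimes(\Uq^-\cap T_w\Uq^-)\longrightarrow\Uq^-
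\end{equation}
is bijective, as conjectured by Berenstein and Greenstein \cite{BG}, and that it remains bijective on integral forms. Kimura's proof rests on the compatibility of both factors with the dual canonical basis. Our aim is to remove $w$ from the statement and to find the exact range in which its integral version holds.

Let $r$ be the twisted comultiplication of $\Um$ and $(\ ,\ )$ be Kashiwara's form. We grade $\Um$ by $Q_+$, with $\wt f_i=\alpha_i$. For a graded subspace $X$, let $X^+$ be its part of nonzero weight. We put $\cA=\mathbb{Z}[q^{\pm1}]$, and write $X_\cA$ and $X_\cA^\up$ for the intersections of $X$ with Lusztig's integral form $\Um_\cA$ and with its dual $\Um_\cA^\up$.

An \emph{orthogonal decomposition} is a pair $(X,Y)$ of graded subalgebras such that multiplication $X\otimes Y\to\Um$ is a bijective isometry. It is \emph{integral} if multiplication
\[
X_\cA^\up\otimes_\cA Y_\cA^\up\longrightarrow\Um_\cA^\up
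\]
is bijective. For $\Theta\subset\Delta_+$, let $\langle\Theta\rangle$ be the submonoid of $Q_+$ generated by $\Theta$. We call $\Theta$ \emph{biconvex} if $\langle\Theta\rangle\cap\langle\Delta_+\setminus\Theta\rangle=\{0\}$. Here $\Delta_+$ includes the imaginary roots. We set
\[
X_\Theta=\{x\mid r(x)\in\Um\otimes\Um_{\langle\Theta\rangle}\},\qquad
Y_\Theta=\{y\mid r(y)\in\Um_{\langle\Delta_+\setminus\Theta\rangle}\otimes\Um\},
\]
where $\Um_S=\bigoplus_{\nu\in S}\Um_\nu$.

\begin{thm}\label{thm:A}
Let $\mathfrak{g}$ be symmetrizable.

\textup{(1)} Let $X$ be a graded subalgebra with $r(X)\subset\Um\otimes X$, and put $Y=(X^+\Um)^\perp$. Then $(X,Y)$ is an orthogonal decomposition. Every orthogonal decomposition has this form.

\textup{(2)} The following conditions on an orthogonal decomposition $(X,Y)$ are equivalent:
\begin{enumerate}
\item[(a)] it is integral;
\item[(b)] multiplication $X_\cA\otimes_\cA Y_\cA\to\Um_\cA$ is bijective;
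\item[(c)] both $X$ and $Y$ are spanned by subsets of the dual canonical basis.
\end{enumerate}

\textup{(3)} If $\Theta$ is biconvex, then $(X_\Theta,Y_\Theta)$ is an integral orthogonal decomposition.
\end{thm}

Our main result is the converse of (3).

\begin{thm}\label{thm:B}
Let $\mathfrak{g}$ be symmetric. Then $\Theta\mapsto(X_\Theta,Y_\Theta)$ is a bijection from the biconvex subsets of $\Delta_+$ to the integral orthogonal decompositions of $\Uq^-$.
\end{thm}

Under condition (c), let $\sB(X),\sB(Y)\subset\sB(\infty)$ index the two subsets. The multiplicity-free property of \cite{Kim2} extends as follows.

\begin{cor}\label{cor:mult}
Let $\mathfrak{g}$ be symmetrizable and let $(X,Y)$ be an integral orthogonal decomposition. There is a bijection $\nabla\colon\sB(X)\times\sB(Y)\to\sB(\infty)$ such that
\[
G^\up(a)G^\up(b)\in\pm G^\up(a\nabla b)+\sum_c q\mathbb{Z}[q]G^\up(c).
\]
The sign is $+$ if $\mathfrak{g}$ is symmetric. Multiplication $Y_\cA^\up\otimes_\cA X_\cA^\up\to\Um_\cA^\up$ is also bijective.
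\end{cor}

\begin{rem}
(1) The decomposition \eqref{eq:KT} is orthogonal by \cite[38.2]{Lus}, and it is the case $\Theta=\Delta_+\cap w\Delta_-$. In finite type there are no other orthogonal decompositions, by Heckenberger and Schneider \cite{HS}.

(2) Parts (1) and (3) of Theorem \ref{thm:A} are elementary and close to known results. Freeness over coideal subalgebras goes back to Masuoka \cite{Mas}. Decompositions along convex orders are known from affine Poincar\'e-Birkhoff-Witt bases \cite{BN,MT}, for crystals \cite{BKT}, and in all symmetrizable types for simple modules over Khovanov-Lauda-Rouquier (KLR) algebras, by Tingley and Webster \cite{TW}. The new statements are Theorem \ref{thm:A} (2) and Theorem \ref{thm:B}, in which no order on the roots is given.

(3) Integrality is a real restriction. In type $A_1^{(1)}$, the elements $f_1$ and $x=f_0f_1-q^2f_1f_0$ generate a subalgebra $X$ as in Theorem \ref{thm:A} (1). We have $X_{2\delta}=\mathbb{Q}(q)x^2$, whereas $\dim(X_\Theta)_{2\delta}\geq2$ for biconvex $\Theta$ with $\delta\in\langle\Theta\rangle$. So this decomposition is not integral.

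(4) We do not know whether Theorem \ref{thm:B} holds in non-symmetric infinite types. Our proof uses that the dual canonical basis consists of the classes of simple KLR modules.
\end{rem}

\subsubsection{}
To prove Theorem \ref{thm:B} we have to exclude a minimal weight $\alpha\neq0$ which occurs in both $X$ and $Y$. In Section \ref{sec:class} we show that such a weight splits a quotient of the KLR algebra $R_\alpha$ into two factors, and that a certain Lie algebra $\fL$ of cocenter classes embeds, in weight $\alpha$, into the cocenter of this quotient. In Section \ref{sec:cocenter} we show that $\fL_\alpha$ admits no such splitting, because its translation invariant part has at most one dimension in top degree. For this we use the current algebra action of Shan, Varagnolo and Vasserot \cite{SVV}. The relation between blocks and the top degree of a cocenter is taken from their work on cyclotomic algebras; see also \cite{HuS,HMSW}. The use of a lattice vertex algebra is suggested by the theory of free vertex algebras \cite{Roi,DM}.

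\section{Review on dual canonical basis and KLR algebras}

\subsection{Canonical basis and dual canonical basis}
We refer to \cite{Lus,Kim1} for this subsection.

\subsubsection{}
The algebra homomorphism $r\colon\Um\to\Um\otimes\Um$ is given by $r(f_i)=f_i\otimes1+1\otimes f_i$, where $(x\otimes y)(x'\otimes y')=q^{-(\wt y,\wt x')}xx'\otimes yy'$. We write $r(x)=\sum x_{(1)}\otimes x_{(2)}$ and denote the counit by $\epsilon$. The symmetric form satisfies $(f_i,f_j)=\delta_{ij}$ and $(x,yy')=(r(x),y\otimes y')$. Both integral forms are stable under multiplication and $r$.

The canonical basis $\{G^\low(b)\}_{b\in\sB(\infty)}$ of $\Um_\cA$ is dual to the basis $\{G^\up(b)\}$ of $\Um_\cA^\up$. Let $\cA_0$ be the ring of rational functions regular at $q=0$. The two bases span the same $\cA_0$-lattice $\sL$, and induce the same orthonormal basis of $\sL/q\sL$. Hence $(x,x)$ has a positive lowest coefficient for $x\neq0$, and $\sL=\{x\mid(x,x)\in\cA_0\}$. In particular every graded subspace has an orthogonal projection, and this projection preserves $\sL$.

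\subsubsection{}
Let $*$ be the anti-involution fixing the $f_i$. For $\nu=\alpha_{i_1}+\dots+\alpha_{i_n}$, put $|\nu|=n$ and $N(\nu)=\sum_{a<b}(\alpha_{i_a},\alpha_{i_b})$. The dual bar involution $\sigma$ is defined by $(\sigma x,y)=\overline{(x,\overline{y})}$. It fixes each $G^\up(b)$, and for $x\in\Um_\nu$ and $y\in\Um_{\nu'}$ we have
\begin{equation}\label{eq:sigma}
\sigma(x)=q^{N(\nu)}\overline{x}^{\,*},\qquad\sigma(xy)=q^{(\nu,\nu')}\sigma(y)\sigma(x),\qquad r\sigma=(\sigma\otimes\sigma)r.
\end{equation}
The antipode for $r$ is $x\mapsto(-1)^{|\nu|}q^{-N(\nu)}x^*$. Applying $*$ to the antipode axiom, we get
\begin{equation}\label{eq:antipode}
\sum(-1)^{|\wt x_{(2)}|}q^{-N(\wt x_{(2)})}x_{(2)}x_{(1)}^*=0\qquad(x\in\Um^+).
\end{equation}

\subsection{KLR algebras}
Here $\mathfrak{g}$ is symmetric, with $(\alpha_i,\alpha_j)=a_{ij}$. For $i\ne j$ put $m_{ij}=-a_{ij}$ and choose integers $h_{ij}\geq0$ with $h_{ij}+h_{ji}=m_{ij}$.

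\subsubsection{}
Let $|\nu|=n$. The KLR algebra $R=R_\nu$ \cite{KL,Rou} acts faithfully on $\bigoplus_{\bi}\mathbb{C}[z_1,\dots,z_n]e(\bi)$, where $\bi$ runs over the words of weight $\nu$. It is generated by the projections $e(\bi)$, the variables $z_a$ (of degree $2$), and the operators
\[
\tau_ae(\bi)=\begin{cases}(z_a-z_{a+1})^{-1}(s_a-1)e(\bi)&\text{if }i_a=i_{a+1},\\ s_a\,(z_a-z_{a+1})^{h_{i_ai_{a+1}}}e(\bi)&\text{otherwise.}\end{cases}
\]
We pass between left and right modules by the anti-involution fixing the generators; the simple modules are self-dual. For $F\subset\{1,\dots,n-1\}$, let $R_F$ be the subalgebra obtained by omitting the generators $\tau_a$ with $a\in F$. The algebra $R$ is free of finite rank over $R_F$ on either side. We write $e(\beta,\gamma)$ for the unit of $R_\beta\otimes R_\gamma\subset R_{\beta+\gamma}$, and $M\circ N$ for the module induced from $M\boxtimes N$.

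There are intertwiners $\varphi_a\in R$ which permute the variables and the $e(\bi)$ by $s_a$, with $\varphi_a^2e(\bi)=\pm(z_a-z_{a+1})^me(\bi)$ for some $m\geq0$ (see \cite[3.1]{SVV}). So for an $R$-module $H$ and a point $z\in\mathbb{C}^n$ with $z_a\neq z_{a+1}$,
\begin{equation}\label{eq:support}
z\in\operatorname{Supp}e(\bi)H\iff s_az\in\operatorname{Supp}e(s_a\bi)H.
\end{equation}

\subsubsection{}\label{ss:cat}
By \cite{KL,Rou,VV}, the Grothendieck groups of finitely generated graded projective modules and of finite dimensional graded modules are $\Um_\cA$ and $\Um_\cA^\up$. Induction gives the product and restriction gives $r$. Up to shifts, the simple modules $L_c$ and their projective covers $Re_c$, with $e_c$ a primitive idempotent, have classes $G^\up(c)$ and $G^\low(c)$. We have $\dim_qe(\bi)L_c=(f_{i_1}\cdots f_{i_n},G^\up(c))$. For a projective module $P$, the graded dimensions of $e(\bi)P$ and $e_cP$ are $(f_{i_1}\cdots f_{i_n},[P])$ and $(G^\low(c),[P])$, up to nonzero factors independent of $P$.

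\section{Proof of the integrality criterion}

In this section $\mathfrak{g}$ is symmetrizable.

\subsection{Decomposition over $\mathbb{Q}(q)$}

\begin{proof}[Proof of Theorem \ref{thm:A} \textup{(1)}]
Since $X^+\Um$ is a right ideal, $r(Y)\subset Y\otimes\Um$. Since $r(x)\in x\otimes1+\Um\otimes X^+$ for $x\in X^+$, the space $X^+\Um$ is a coideal, so $Y$ is a subalgebra. From $X\perp Y^+$ and $r(X)\subset\Um\otimes X$ we get $X\perp\Um Y^+$. For $x,x'\in X$ and $y,y'\in Y$, we use first $Y\perp X^+\Um$ and then $X\perp\Um Y^+$:
\[
(xy,x'y')=(r(x)r(y),x'\otimes y')=\sum(xy_{(1)},x')(y_{(2)},y')=(x,x')(y,y').
\]
So multiplication is an isometry, and it is injective. It is surjective by $\Um=Y\oplus X^+\Um$ and induction on the weight.

Conversely, for an orthogonal decomposition we have $X^\perp=XY^+=\Um Y^+$ and $Y^\perp=X^+Y=X^+\Um$. The first space is a left ideal, so $r(X)\subset\Um\otimes X$.
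\end{proof}

\subsubsection{}\label{ss:proj}
Let $\pi_X,\pi_Y$ be the orthogonal projections. The inverse of multiplication is its adjoint. Therefore
\begin{equation}\label{eq:conv}
\pi_X(xy)=x\,\epsilon(y),\qquad\pi_Y(xy)=\epsilon(x)\,y,\qquad u=\sum\pi_X(u_{(1)})\pi_Y(u_{(2)})
\end{equation}
for $x\in X$, $y\in Y$, $u\in\Um$. Thus condition (a) says that $\pi_X$ and $\pi_Y$ preserve $\Um_\cA^\up$, and (b) says that they preserve $\Um_\cA$. These are equivalent because the projections are self-adjoint. The last formula in \eqref{eq:conv} also shows:
\begin{equation}\label{eq:rec}
\text{if $\pi_X,\pi_Y$ preserve $\Um_\cA^\up$ in all weights $<\nu$, then $\pi_X+\pi_Y$ does in weight $\nu$.}
\end{equation}

\subsubsection{}\label{ss:classical}
At $q=1$ the algebra $\Um_\cA$ specializes to $U(\fn)$, where $\fn=\fn_-$. The specializations of $X$ and $Y$ are one-sided coideal subalgebras of a connected cocommutative Hopf algebra. Hence they are $U(\mathfrak{x})$ and $U(\mathfrak{y})$ for graded Lie subalgebras $\mathfrak{x},\mathfrak{y}\subset\fn$. Comparing graded dimensions, we get $\dim\mathfrak{x}_\beta+\dim\mathfrak{y}_\beta=\dim\fn_\beta$. We put
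\[
\Theta_X=\{\beta\mid\mathfrak{x}_\beta\neq0\},\qquad S_X=\{\nu\neq0\mid X_\nu\neq0\}=\langle\Theta_X\rangle\setminus\{0\},
\]
and similarly for $Y$. Then $\Theta_X\cup\Theta_Y=\Delta_+$.

\subsection{Biconvex sets}

\begin{proof}[Proof of Theorem \ref{thm:A} \textup{(3)}]
By biconvexity, $\Theta\cup-(\Delta_+\setminus\Theta)$ spans a pointed cone in $\mathbb{Q}\otimes Q$. So the group $Q$ has a translation invariant total order $\succ$ with $\Theta\succ0\succ\Delta_+\setminus\Theta$. The subalgebra $X=\{x\mid r(x)\in\Um\otimes\Um_{\succeq0}\}$ satisfies $r(X)\subset\Um\otimes X$ and $S_X\succ0$. Put $Y=(X^+\Um)^\perp$.

We show $S_Y\prec0$ by induction on the height. Let $y\in Y_\nu$ with $\nu\succ0$. In $r(y)\in Y\otimes\Um$, every first factor of weight $\neq\nu$ has weight $\preceq0$. So all second factors have weight $\succeq0$, and $y\in X\cap Y^+=0$.

In each nonzero weight one of $\pi_X,\pi_Y$ now vanishes, so $(X,Y)$ is integral by \eqref{eq:rec}. We also have $\Theta_X=\Theta$ and $\Theta_Y=\Delta_+\setminus\Theta$. This gives $X\subset X_\Theta\subset X$ and $Y\subset Y_\Theta\subset(X^+\Um)^\perp=Y$.
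\end{proof}

\begin{lem}\label{lem:pure}
If an orthogonal decomposition satisfies $S_X\cap S_Y=\emptyset$, then it equals $(X_\Theta,Y_\Theta)$ for a unique biconvex set $\Theta$.
\end{lem}
\begin{proof}
By the preceding proof we must take $\Theta=\Theta_X$. Its complement is $\Theta_Y$, so it is biconvex. The inclusions $X\subset X_\Theta$ and $Y\subset Y_\Theta$ are equalities by a dimension count.
\end{proof}

\subsection{Compatibility with the dual canonical basis}

\begin{proof}[Proof of Theorem \ref{thm:A} \textup{(2)}]
We saw (a)$\Leftrightarrow$(b) in \ref{ss:proj}. Under (c), the spaces $X_\nu$ and $Y_\nu$ for $\nu\ne0$ are spanned by disjoint subsets of the basis, so (a) follows from \eqref{eq:rec} by induction.

Assume (a). Fix $\nu\neq0$ and assume that (c) holds in all weights $<\nu$. In those weights $X$ and $Y$ are $\sigma$-stable. Put $D=X_\nu\oplus Y_\nu$.

\emph{Step 1: $\sigma D=D$ and $\sigma X_\nu\perp\sigma Y_\nu$.} Let $E$ be the orthogonal complement in $\Um_\nu$ of
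\[
X^+\Um^++\Um^+Y^+=X^+X^+\oplus X^+Y^+\oplus Y^+Y^+.
\]
Then $E=E_X\oplus E_Y$, with orthogonal sums $X_\nu=(X^+X^+)_\nu\oplus E_X$ and $Y_\nu=(Y^+Y^+)_\nu\oplus E_Y$. Moreover
\[
E=\{v\in\Um_\nu\mid r(v)-v\otimes1-1\otimes v\in Y^+\otimes X^+\}.
\]
By \eqref{eq:sigma}, the spaces $E$, $(X^+X^+)_\nu$ and $(Y^+Y^+)_\nu$ are $\sigma$-stable. For $v\in E$, formula \eqref{eq:antipode} gives $v^*+(-1)^{|\nu|}q^{-N(\nu)}v\in X^+\Um^+$. Hence for $u,v\in E$,
\[
\overline{(u,v)}=(\sigma u,\overline{v})=q^{-N(\nu)}(\sigma u,(\sigma v)^*)=-(-1)^{|\nu|}q^{-2N(\nu)}(\sigma u,\sigma v).
\]
So $\sigma E_X\perp\sigma E_Y$, and the claim follows.

\emph{Step 2: $D$ is spanned by $\mathbb{Q}$-linear combinations of the $G^\up(c)$.} In weights $<\nu$, the map $\sigma\pi_Y\sigma$ is the projection onto $Y$ along $\Um X^+$. Let $\Phi\colon\Um_\nu\to(X^+\otimes Y^+)_\nu$ be $(\pi_X\otimes\sigma\pi_Y\sigma)r$ with the components of weights $(\nu,0)$ and $(0,\nu)$ removed. It kills $D$. For $x\in X_\beta$ and $y\in Y_{\nu-\beta}$ with $0<\beta<\nu$, we have
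\[
\Phi(xy)\in x\otimes y+\sum_{\beta'<\beta}X_{\beta'}\otimes Y,\qquad
\Phi(q^{(\beta,\nu-\beta)}yx)\in x\otimes y+\sum_{\beta'>\beta}X_{\beta'}\otimes Y.
\]
Indeed only $y_{(1)}=1$ contributes to the first expression, and only $x_{(2)}=1$ to the second. Consider the products $G^\up(a)G^\up(b)$ of weight $\nu$, with $a\in\sB(X)$ and $b\in\sB(Y)$ of nonzero weights. We conclude that these products and their images under $\sigma$ are two bases of $\Um_\nu/D$, with transition determinant $1$.

Let $\eta$ be the exterior product of these products, and put $\Lambda=\bigoplus_{\wt c=\nu}\mathbb{Q}[q]G^\up(c)$. Multiplication identifies the dual integral forms by (a), and the $\cA_0$-lattices because it is an isometry. Hence
\[
\Lambda=(\Lambda\cap D)\oplus\bigoplus_{a,b}\mathbb{Q}[q]\,G^\up(a)G^\up(b).
\]
Let $\omega$ be the exterior product of a basis of $\Lambda\cap D$. Then $\omega\wedge\eta$ generates the top exterior power of $\Lambda$, so it is fixed by $\sigma$. Since $\sigma\omega$ is proportional to $\omega$ and $\omega\wedge\sigma\eta=\omega\wedge\eta$, we get $\sigma\omega=\omega$. The coordinates of $\omega$ are thus bar invariant elements of $\mathbb{Q}[q]$, that is, constants. They are the Pl\"ucker coordinates of $D$.

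\emph{Step 3.} Choose a basis of $D$ as in Step 2, and let $P$ be the matrix of $\pi_X|_D$. Its entries lie in $\mathbb{Q}[q^{\pm1}]$. By Step 1 both $P$ and $\overline{P}=\sigma P\sigma$ are orthogonal projections, so both have entries in $\cA_0$. Hence $P$ is constant, and $X_\nu$ is spanned by $\mathbb{Q}$-linear combinations of the $G^\up(c)$. These combinations form the image of the reduction of $\pi_X$ modulo $q$. This reduction is a symmetric idempotent matrix over $\mathbb{Z}$, so it is diagonal. Thus $X_\nu$ is spanned by basis elements, and the same argument applies to $Y_\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mult}]
The products $G^\up(a)G^\up(b)$ lie in $\Um_\cA^\up\cap\sL$. Modulo $q$ they form an orthonormal basis with integer coordinates, which is $\sB(\infty)$ up to signs. In symmetric type the structure constants are nonnegative by \ref{ss:cat}. The last assertion follows by applying $\sigma$.
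\end{proof}

\section{A Lie algebra in the cocenter}\label{sec:cocenter}

From now on $\mathfrak{g}$ is symmetric, and Lie algebras are taken over $\mathbb{C}$.

\subsection{Lemmas on roots}
We call $\nu\in Q_+$ \emph{antidominant} if $(\nu,\alpha_i)\leq0$ for all $i$. We use the following facts from \cite[Chapters 3 and 5]{Kac1}. Roots have connected support, and the positive imaginary roots are the $W$-conjugates of the nonzero antidominant elements with connected support. In particular two such roots have a nonpositive inner product. If $\beta,\gamma,\beta+\gamma\in\Delta_+$ and $\beta$ is real, then $[\fn_\beta,\fn_\gamma]\neq0$. Statements of the kind in the next lemma are known (compare \cite{Tej,Dou}), and we include the proofs.

\begin{lem}\label{lem:roots}
\textup{(1)} Let $\beta\neq-\gamma$ be roots with $(\beta,\gamma)<0$. If one is real or both are positive, then $\beta+\gamma$ is a root.

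\textup{(2)} Let $\beta_1,\dots,\beta_k$ be pairwise orthogonal positive imaginary roots. Their sum is $W$-conjugate to an antidominant element. If the sum is antidominant, then any two of them either have disjoint nonadjacent supports, or are multiples of the null root of one affine subdiagram.

\textup{(3)} Positive roots $\eta<\beta$ are connected by an increasing chain of roots whose steps are simple roots.

\textup{(4)} Let $m_{jk}\geq2$ and $\eta,\eta+\alpha_j\in\Delta_+$. If $(\eta,\alpha_j)\geq0$ and $(\eta,\alpha_k)\geq0$, then $m_{jk}=2$ and $\eta$ is a multiple of $\alpha_j+\alpha_k$.
\end{lem}
\begin{proof}
The orbit of a sum of positive imaginary roots lies in $Q_+$, and an element of least height in it is antidominant.

(1) If one root is real, this is $\mathfrak{sl}_2$-theory. Otherwise we may assume that $\beta+\gamma$ is antidominant. Its support is connected since $(\beta,\gamma)\neq0$.

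(2) If $(\beta_s,\alpha_i)>0$, then $(\beta_t,\alpha_i)<0$ for some $t$, and $(s_i\beta_s,\beta_t)>0$, which is impossible. So each $\beta_s$ is antidominant. For $s\neq t$, orthogonality gives $(\beta_s,\alpha_l)=0$ for all $l\in\supp\beta_t$. Thus no vertex of $\supp\beta_t\setminus\supp\beta_s$ is adjacent to $\supp\beta_s$, and conversely. If the supports meet or are adjacent, they are therefore equal, and both roots are null vectors on this subdiagram.

(3) Put $\gamma=\beta-\eta$ and $J=\supp\gamma$. By induction it suffices to find $l\in J$ such that $\eta+\alpha_l$ or $\beta-\alpha_l$ is a root. By (1) we may assume $(\beta,\alpha_l)\leq0\leq(\eta,\alpha_l)$ for $l\in J$. Then $\gamma$ is antidominant and $0\leq(\eta,\gamma)\leq0$. So $(\eta,\alpha_l)=0$ for $l\in J$, and no vertex of $\supp\eta\setminus J$ is adjacent to $J$. As $\supp\beta$ is connected, $\supp\eta\subset J$. Hence $\eta$ is a null root of a symmetric affine subdiagram, and $\eta+\alpha_l$ is a root for $l\in\supp\eta$.

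(4) The element $\alpha_j+\alpha_k$ is antidominant, so it is orthogonal to $\alpha_l$ for every $l\in\supp\eta$. As $\supp(\eta+\alpha_j)$ is connected, this forces $\supp\eta\subset\{j,k\}$ and $m_{jk}=2$. Then $(\eta,\alpha_j)=-(\eta,\alpha_k)=0$.
\end{proof}

For an antidominant positive root $\nu$, let $I(\nu)=\{i\mid\nu-\alpha_i\in\Delta_+\}$. We \emph{join} distinct $i,j\in I(\nu)$ if $\nu-\alpha_i-\alpha_j\in\Delta_+$.

\begin{lem}\label{lem:graph}
If $|\nu|\geq3$, the graph $I(\nu)$ is connected.
\end{lem}
\begin{proof}
Suppose not. Choose a maximal $\eta\in\Delta_+$ such that $\nu=\eta+\alpha_i+\alpha_j+\gamma$, with $\gamma\in Q_+$ and $i,j$ in different components. Such $\eta$ exist, since we may take a simple root.

We use Lemma \ref{lem:roots} (3) repeatedly. Consider the first step of a chain from $\eta$ to $\nu-\alpha_j$. By maximality it is $\alpha_i$, and $\supp\gamma\cap I(\nu)$ lies in the component of $j$. By symmetry, $\eta+\alpha_i$ and $\eta+\alpha_j$ are roots and $\supp\gamma\cap I(\nu)=\emptyset$. Also $\gamma\neq0$, as $i$ and $j$ are not joined.

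The element $\eta+\alpha_i+\alpha_j=\nu-\gamma$ is not a root, since the last step of a chain from it to $\nu$ would lie in $\supp\gamma\cap I(\nu)$. Hence $(\eta,\alpha_j)\geq(\eta+\alpha_i,\alpha_j)\geq0$. The last step of a chain from $\eta+\alpha_i$ to $\nu-\alpha_j$ gives $k\in\supp\gamma$ with $\nu-\alpha_j-\alpha_k\in\Delta_+$. Since $\nu-\alpha_k$ is not a root,
\[
0\leq(\nu-\alpha_j-\alpha_k,\alpha_j)\leq m_{jk}-2.
\]
By maximality $\eta+\alpha_k$ is not a root, so $(\eta,\alpha_k)\geq0$. Lemma \ref{lem:roots} (4) gives $\supp\eta=\{j,k\}$. By symmetry $i\in\supp\eta$, a contradiction.
\end{proof}

\subsection{The Lie algebra $\fL$}

\subsubsection{}
Write $\tr A=A/[A,A]$. Concatenation makes $T=\bigoplus_\nu\tr R_\nu$ an associative algebra. Let $f_{i,k}\in\tr R_{\alpha_i}$ be the class of $z_1^k$ for $k\geq0$, and let $\fL\subset T$ be the Lie algebra generated by these elements. We halve the grading, so that $\deg f_{i,k}=k$. Taking the trace of the identity of a projective module gives an algebra homomorphism
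\begin{equation}\label{eq:chern}
U(\fn)\to T,\qquad f_i\mapsto f_{i,0},\qquad G^\low(c)|_{q=1}\mapsto[e_c].
\end{equation}

The ring $\mathrm{Sym}_\nu$ of polynomials symmetric in the variables of each colour is central in $R_\nu$. Its power sums act on $\fL$ by the derivations $p_{i,k}\colon f_{j,l}\mapsto\delta_{ij}f_{j,k+l}$. The derivation $\partial=\sum_a\partial/\partial z_a$ of $R_\nu$, which kills the $\tau_a$ and $e(\bi)$, also acts on $\fL$ as a derivation. By a \emph{submodule} of $\fL_\nu$ we mean a graded subspace stable under $\mathrm{Sym}_\nu$ and $\partial$. Examples are $[\fL_\beta,\fL_{\nu-\beta}]$, and in particular
\[
\fL_{\nu,i}:=[\fL_{\alpha_i},\fL_{\nu-\alpha_i}].
\]
For a submodule $\fM$, put $\fM^\circ=\fM\cap\ker\partial$. The operator $\partial$ is locally nilpotent, so
\begin{equation}\label{eq:free}
\fM=\mathbb{C}[u]\otimes\fM^\circ\qquad\text{for every linear }u\in\mathrm{Sym}_\nu\text{ with }\partial u=1.
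\end{equation}
We put $d(\nu)=1-(\nu,\nu)/2$, and let $\fM^{\mathrm{top}}$ be the part of $\fM^\circ$ of degree $d(\nu)$.

\subsubsection{}
The algebra $T$ acts by concatenation on the cocenters $\bigoplus_\nu\tr R_\nu^\Lambda$ of the cyclotomic quotients. The action on the sum over all dominant $\Lambda$ is faithful, because for fixed $\nu$ the cyclotomic ideal lies in arbitrarily high degrees when $\Lambda$ is large.

\begin{thm}[{\cite[Theorem 1 (a)]{SVV}}]\label{thm:SVV}
On $\bigoplus_\nu\tr R_\nu^\Lambda$ there are operators $E_{i,k},H_{i,k}$ $(k\geq0)$ such that $E_{i,k},H_{i,k},f_{i,k}$ satisfy the relations of $e\otimes t^k,h\otimes t^k,f\otimes t^k\in\mathfrak{sl}_2[t]$ for each $i$. For $i\neq j$ and $m=m_{ij}$ we have $[E_{i,k},f_{j,l}]=0$, $[H_{i,k},f_{j,l}]=mf_{j,k+l}$, $(\operatorname{ad}f_{i,0})^{m+1}f_{j,l}=0$, and
\begin{equation}\label{eq:local}
\sum_{p=0}^m(-1)^p\binom{m}{p}[f_{i,k+p},f_{j,l+m-p}]=0.
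\end{equation}
\end{thm}

We also need the local Weyl module $W(\lambda)$ of $\mathfrak{sl}_2[t]$, generated in degree $0$. It is a level one Demazure module \cite[1.5]{CL}. Hence its weight $\mu$ space lies in degrees at most $(\lambda^2-\mu^2)/4$, and the part of this degree is spanned by an extremal vector. For $0\leq\mu\leq\lambda-2$ with $\mu\equiv\lambda\bmod 2$, the operator $f\otimes t^{\mu+1}$ maps the extremal line of weight $\mu+2$ onto that of weight $\mu$.

\begin{prop}\label{prop:bound}
The space $\fL_\nu^\circ$ lies in degrees at most $d(\nu)$, and it vanishes unless $\nu$ is a root. If $\nu$ is antidominant, then $\dim\fL_{\nu,i}^{\mathrm{top}}\leq\dim\fL_{\nu-\alpha_i}^{\mathrm{top}}$. If $\nu\notin\mathbb{Z}\alpha_i$, then $\fL_\nu^\circ\cong\fL_{s_i\nu}^\circ$ as graded spaces.
\end{prop}
\begin{proof}
Let $\nu\notin\mathbb{Z}\alpha_i$. The space $\bigoplus_{k\in\mathbb{Z}}\fL_{\nu+k\alpha_i}$ is spanned by brackets of elements $\operatorname{ad}f_{i,k_1}\cdots\operatorname{ad}f_{i,k_s}(f_{j,l})$ with $j\neq i$. By Theorem \ref{thm:SVV} it is a graded integrable $\mathfrak{sl}_2[t]$-module under the adjoint action, and this action commutes with $p_{j,1}$ for $j\neq i$. Let $M$ be its quotient by the average $u$ of the variables of colour $\neq i$. By \eqref{eq:free}, the weight space $M_\mu$ with $\mu=-(\nu,\alpha_i)$ is isomorphic to $\fL_\nu^\circ$, and $\sum_k(f\otimes t^k)M_{\mu+2}$ corresponds to $\fL_{\nu,i}^\circ$. The last assertion is $M_\mu\cong M_{-\mu}$.

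We prove the others by induction on $|\nu|$. We have $\fL_{\alpha_i}^\circ=\mathbb{C}f_{i,0}$ and $\fL_{k\alpha_i}=0$ for $k\geq2$. By the last assertion we may assume that $\nu$ is antidominant. If it is not a root, its support is disconnected and $\fL_\nu=0$ by \eqref{eq:local}.

Fix $i$, so that $\mu\geq0$, and put $C=d(\nu)+\mu^2/4$. By induction, $M_\lambda$ lies in degrees at most $C-\lambda^2/4$ for $\lambda>\mu$. These spaces have finite total dimension. Let $M'$ be the submodule they generate. Repeatedly take a vector of highest weight, and of highest degree in this weight, and divide by the submodule it generates. This filters $M'$ by quotients of modules $W(\lambda)$ with $\lambda>\mu$, generated in degrees at most $C-\lambda^2/4$. Hence $M'_\mu$ lies in degrees at most $d(\nu)$. Its part of degree $d(\nu)$ is the image under $f\otimes t^{\mu+1}$ of the part of $M_{\mu+2}$ of degree $d(\nu-\alpha_i)$. Since $\fL_\nu^\circ=\sum_i\fL_{\nu,i}^\circ$, the proof is complete.
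\end{proof}

\subsection{Vertex operators}

\subsubsection{}
Let $V$ be the vertex algebra of a nondegenerate even lattice containing $Q$; see \cite[5.4]{Kac2}. We write $a(z)=\sum a_{(k)}z^{-k-1}$ for the field of $a\in V$. Thus $e^\beta(z)=e^\beta z^\beta E_\beta^-(z)E_\beta^+(z)$, where $E^-_\beta$ and $E^+_\beta$ are the exponentials of the creation and of the annihilation operators. A matrix coefficient of $e^{\alpha_{i_1}}(z_1)\cdots e^{\alpha_{i_n}}(z_n)$ is the expansion in $|z_1|>\dots>|z_n|$ of $g\mu_{\bi}$. Here $g$ is a Laurent polynomial, symmetric in each colour and independent of the word $\bi$ of weight $\nu$, and
\[
\mu_{\bi}=\pm\prod_{a<b}(z_a-z_b)^{(\alpha_{i_a},\alpha_{i_b})},\qquad\mu_{s_a\bi}=s_a\mu_{\bi}.
\]
Let $\Res$ be the coefficient of $(z_1\cdots z_n)^{-1}$ in such an expansion. We write $\xi\in R_\nu$ as $\sum_{\bi,w}w\,\xi_{\bi,w}\,e(\bi)$, with permutations $w$ and rational functions $\xi_{\bi,w}$. For any colour symmetric Laurent polynomial $g$ we put
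\[
t_g(\xi)=\sum_{\bi}\Res(g\,\mu_{\bi}\,\xi_{\bi,1}).
\]

\begin{lem}
The linear form $t_g$ vanishes on $[R_\nu,R_\nu]$.
\end{lem}
\begin{proof}
The poles of $\xi_{\bi,w}$ lie on hyperplanes $z_a=z_b$ with $i_a=i_b$. As in the nil-Hecke algebra, they are at most simple because $\xi$ preserves polynomials. If $a<b$, $w(a)>w(b)$ and $i_a\neq i_b$, then $\xi_{\bi,w}$ is divisible by $(z_a-z_b)^{h_{i_ai_b}}$, since this property is preserved under left multiplication by the generators.

A commutator with a function or an idempotent $e(\bi)$ has no component at $w=1$. It remains to treat the part $\tau'=\sum_{\bi}s_ak_{\bi}e(\bi)$ of $\tau_a$. We have
\[
(\tau'\xi)_{\bi,1}=\phi_{\bi}:=s_a(k_{s_a\bi})\,\xi_{\bi,s_a},\qquad(\xi\tau')_{s_a\bi,1}=s_a\phi_{\bi}.
\]
Along $z_a=z_{a+1}$, the function $\phi_{\bi}$ has at most a double pole if $i_a=i_{a+1}$, and otherwise it vanishes to order at least $m_{i_ai_{a+1}}$. So $g\mu_{\bi}\phi_{\bi}$ is regular there, and its residue is unchanged by $s_a$.
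\end{proof}

Consequently $f_{i,k}\mapsto(e^{\alpha_i})_{(k)}$ defines a representation $\rho\colon\fL\to\operatorname{End}V$, whose matrix coefficients are forms $t_g$. The zero modes of the $e^{\pm\alpha_i}$ and of the Heisenberg fields satisfy the Chevalley relations, with a faithful action of the Cartan subalgebra \cite{Bor}. Hence the composite $\fn\to\fL\to\operatorname{End}V$ is injective.

\begin{lem}\label{lem:top}
If a submodule $\fM\subset\fL_\nu$ has $\rho(\fM)\neq0$, then $\fM^{\mathrm{top}}\neq0$.
\end{lem}
\begin{proof}
We have $t_{sg}(\xi)=t_g(s\xi)$ for $s\in\mathrm{Sym}_\nu$, and $t_{\partial g}(\xi)=-t_g(\partial\xi)$. By \eqref{eq:free} and Proposition \ref{prop:bound}, we can choose a homogeneous $\xi\in\fM^\circ$ of maximal degree such that $\ell(g)=t_g(\xi)$ is not identically zero. By maximality, $\ell$ kills the ideal generated by the homogeneous $s\in\mathrm{Sym}_\nu$ of positive degree with $\partial s=0$. This is the ideal of the line $z_1=\dots=z_n$. So $\ell(g)$ depends only on $g(t,\dots,t)$. It kills derivatives, so it is nonzero only for $\deg g=-1$. As $\deg\mu_{\bi}=(\nu,\nu)/2-n$, homogeneity of the residue gives $-1+(\nu,\nu)/2-n+\deg\xi=-n$. Thus $\deg\xi=d(\nu)$.
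\end{proof}

\subsubsection{}
Let $\mathcal{V}\subset V$ be the smallest subspace which contains the $e^{\alpha_i}$ and is closed under the products $a_{(k)}b$ with $k\geq0$. It is graded by $Q_+$ and by conformal weight. The formula
\begin{equation}\label{eq:ope}
(a_{(k)}b)(y)=\Res_z(z-y)^k[a(z),b(y)]\qquad(k\geq0)
\end{equation}
shows that $a_{(k)}\in\rho(\fL_\beta)$ for $a\in\mathcal{V}_\beta$ and $k\geq0$, and that $\rho(\fn_\beta)$ consists of zero modes of elements of $\mathcal{V}_\beta$. By the commutator formula, $\mathcal{V}$ is stable under the annihilation operators. For $\beta\in\Delta_+$ we have $\mathcal{V}_\beta\neq0$, and hence $e^\beta\in\mathcal{V}$. Finally, a nonzero $a\in\mathcal{V}_\beta$ has $a_{(k)}\neq0$ for some $k\geq0$, because $a(z)$ does not commute with all Heisenberg fields.

\begin{lem}\label{lem:nonzero}
\textup{(1)} If $\beta,\gamma,\beta+\gamma\in\Delta_+$, then $\rho([\fL_\beta,\fL_\gamma])\neq0$.

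\textup{(2)} If $i,j\in I(\nu)$ are joined, then $\rho(\fL_{\nu,i}\cap\fL_{\nu,j})\neq0$.
\end{lem}
\begin{proof}
(1) If $\beta$ or $\gamma$ is real, then $[\fn_\beta,\fn_\gamma]\neq0$. Otherwise, by \eqref{eq:ope}, it suffices to find $a\in\mathcal{V}_\beta$, $b\in\mathcal{V}_\gamma$ and $k\geq0$ with $a_{(k)}b\neq0$. If $(\beta,\gamma)<0$, take $e^\beta$ and $e^\gamma$. If $(\beta,\gamma)=0$, then by Lemma \ref{lem:roots} (2) both are multiples of a conjugate $\delta$ of a minimal affine null root. Choose a real root $\eta\perp\delta$ such that $\eta+\mathbb{Z}\delta$ consists of roots, and shift it so that $\eta,\delta-\eta\in\Delta_+$. Then $a=\eta_{(-1)}e^\beta=\pm(e^\eta)_{(0)}e^{\beta-\eta}$ and $b=\eta_{(-1)}e^\gamma$ lie in $\mathcal{V}$, and $a_{(1)}b=\pm2e^{\beta+\gamma}$.

(2) Put $\beta=\nu-\alpha_i-\alpha_j$ and $m=m_{ij}$. We have $(\beta,\alpha_i)\leq m-2$. If $(\beta,\alpha_i)$ and $(\beta,\alpha_j)$ are both nonnegative, Lemma \ref{lem:roots} (4) shows that $\nu$ is a null root of type $A_1^{(1)}$. Then both submodules contain $\fn_\nu$. So we may assume $(\beta,\alpha_i)<0$.

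As $[f_j,\fn_\beta]\neq0$, there is $a\in\mathcal{V}_\beta$ such that $e^{\alpha_j}(w)a$ has a pole at $w=0$. Take $a$ homogeneous of least conformal weight. We have
\[
(z-w)^me^{\alpha_i}(z)e^{\alpha_j}(w)a=\pm z^{(\beta,\alpha_i)}e^{\alpha_i}E_{\alpha_i}^-(z)\,e^{\alpha_j}(w)\,E_{\alpha_i}^+(z)a.
\]
By minimality, omitting $E_{\alpha_i}^+(z)$ does not change the polar part in $w$. This polar part therefore has a pole in $z$. So the coefficient $c$ of $z^{-k-1}w^{-l-1}$ is nonzero for some $k,l\geq0$. Choose $p\geq0$ with $c_{(p)}\neq0$. By \eqref{eq:ope}, $c_{(p)}$ is the image under $\rho$ of
\[
\Res_{z,w,y}\,(z-y)^k(w-y)^l(z-w)^my^p\,[f_i(z),[f_j(w),\tilde a(y)]]\in\fL_{\nu,i}.
\]
Here $f_i(z)=\sum_{s\geq0}f_{i,s}z^{-s-1}$, and $\tilde a(y)$ is a lift to $\fL_\beta$ of $\sum_{s\geq0}a_{(s)}y^{-s-1}$. By \eqref{eq:local} we may interchange $f_i(z)$ and $f_j(w)$. So this element also lies in $\fL_{\nu,j}$.
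\end{proof}

\subsection{The top degree}

\begin{thm}\label{thm:top}
We have $\dim\fL_\nu^{\mathrm{top}}\leq1$ for every $\nu$. Consequently, two submodules of $\fL_\nu$ on which $\rho$ is nonzero have a nonzero intersection.
\end{thm}
\begin{proof}
We use induction on $|\nu|$. By Proposition \ref{prop:bound} we may assume that $\nu$ is an antidominant root. Then $\fL_\nu^{\mathrm{top}}=\sum_{i\in I(\nu)}\fL_{\nu,i}^{\mathrm{top}}$, and each summand has dimension at most one. If $|\nu|=2$, the two summands coincide. If $|\nu|\geq3$, the summands of joined vertices coincide by Lemmas \ref{lem:nonzero} (2) and \ref{lem:top}, and we apply Lemma \ref{lem:graph}. The second assertion follows from Lemma \ref{lem:top}.
\end{proof}

\section{Proof of the classification}\label{sec:class}

Let $(X,Y)$ be an integral orthogonal decomposition. By Theorem \ref{thm:A} (3) and Lemma \ref{lem:pure}, Theorem \ref{thm:B} amounts to $S_X\cap S_Y=\emptyset$. Throughout this section we assume, for a contradiction, that $\alpha$ is a minimal element of $S_X\cap S_Y$.

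\subsection{The minimal common weight}

\begin{lem}\label{lem:min}
The weight $\alpha$ is a root. It is a sum of at most two elements of $\Theta_X$, and also of at most two elements of $\Theta_Y$.
\end{lem}
\begin{proof}
Note that a root $<\alpha$ which lies in $S_X$ lies in $\Theta_X$. Write $\alpha=\beta_1+\dots+\beta_k$ with $\beta_s\in\Theta_X$ and $k$ minimal. Suppose that $k\geq3$ or that $\alpha$ is not a root. Then $k\geq2$ and no $\beta_s+\beta_t$ with $s\neq t$ is a root, so $(\beta_s,\beta_t)\geq0$.

Suppose that some $\beta_s$, say $\beta_1$, is real. Then $(\alpha,\beta_1)>0$. Write $\alpha$ as a sum of elements of $\Theta_Y$, and take a summand $\gamma$ with $(\gamma,\beta_1)>0$. Then $\gamma\ne\beta_1$, so $\eta=\gamma-\beta_1$ is a root. If $\gamma=\alpha$, then $\alpha$ is a root and $\eta\in\Theta_X$, contrary to our assumption. So $\gamma<\alpha$. If $\eta>0$, then $\eta\in S_Y$ because $\gamma\notin S_X$, and $\alpha-\beta_1\in S_X\cap S_Y$. If $\eta<0$, we get $\alpha-\gamma\in S_X\cap S_Y$ in the same way. Both contradict the minimality of $\alpha$.

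So the $\beta_s$ are imaginary and pairwise orthogonal. Choose $w$ with $w\alpha$ antidominant. By Lemma \ref{lem:roots} (2), the $w\beta_s$ are the restrictions of $w\alpha$ to the connected components of its support. Hence $\alpha$ is not a root. The same argument now applies to $Y$ and gives the same roots, so $\beta_1\in S_X\cap S_Y$. This is a contradiction. The assertion for $Y$ follows by symmetry.
\end{proof}

\subsection{A complex of bimodules}

\subsubsection{}
By Theorem \ref{thm:A} (2), the sets $\sB(X)$ and $\sB(Y)$ are defined. We call $c\in\sB(\infty)$ \emph{mixed} if it lies in neither. Let $\mathcal{X}$ and $\mathcal{Y}$ be the categories of modules killed by all $e_c$ with $c\notin\sB(X)$, respectively $c\notin\sB(Y)$. Both are closed under $\circ$. The restriction of a module in $\mathcal{Y}$ to an initial set of strands lies in $\mathcal{Y}$.

A \emph{word} of a module $Z$ is a word $\bi$ with $e(\bi)Z\neq0$. A \emph{prefix} or \emph{suffix} of $Z$ is the weight of a nonempty initial or terminal segment of a word of $Z$. It is \emph{proper} if the segment is not the whole word. Modules in $\mathcal{X}$ have all suffixes in $S_X$, and modules in $\mathcal{Y}$ have all prefixes in $S_Y$. Moreover,
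\begin{equation}\label{eq:notmixed}
\text{if $L_c$ has no proper suffix in $S_Y$, then $c$ is not mixed,}
\end{equation}
because $G^\up(c)$ is then orthogonal to $X^+Y^+$.

\subsubsection{}
Let $R=R_\nu$ and $n=|\nu|$. For $F\subset\{1,\dots,n-1\}$, let $e_F$ be the sum of the $e(\bi)$ such that $\alpha_{i_{p+1}}+\dots+\alpha_{i_n}\in S_Y$ for all $p\in F$. It is central in $R_F$. Put $K_F=R\otimes_{R_F}e_FR$. The natural maps $K_F\to K_{F\setminus\{p\}}$, with the usual signs, define a complex of $R$-bimodules
\[
K_\nu\colon\quad\cdots\longrightarrow\bigoplus_{|F|=2}K_F\longrightarrow\bigoplus_{|F|=1}K_F\longrightarrow R.
\]
It has length at most $n-1$, its terms are finitely generated projective on each side, and it is invariant under the anti-involution. Its homology $\overline{R}_\nu=H_0(K_\nu)$ is the largest quotient of $R$ with no proper suffix in $S_Y$.

\begin{prop}\label{prop:complex}
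Let $0<\nu\leq\alpha$, let $c\notin\sB(Y)$ have weight $\nu$, and put $C=e_cK_\nu$.

\textup{(1)} The complex $C\otimes_R(M\circ N)$ is acyclic if $M,N$ are simple and $N\in\mathcal{Y}$ has nonzero weight. The weight of $M$ may be zero.

\textup{(2)} The right module $H_*(C)$ has no suffix in $S_Y\setminus\{\alpha\}$.

\textup{(3)} We have $H_k(C)=0$ for $k>0$.
\end{prop}
\begin{proof}
We use induction on $\nu$. For $0<\gamma<\nu$ the induction hypothesis has two consequences.
\begin{enumerate}
\item[(i)] If $\gamma\in S_Y$, then $K_\gamma\otimes Z$ has homology in $\mathcal{Y}$ for every module $Z$. Indeed $e_{c'}K_\gamma$ is contractible for $c'\notin\sB(Y)$, by (2).
\item[(ii)] If $\gamma\notin S_Y$, then $K_\gamma$ is a resolution of $\overline{R}_\gamma$ by (3), and $\overline{R}_\gamma\in\mathcal{X}$ by \eqref{eq:notmixed}.
\end{enumerate}

(1) We have $Z=M\circ N=\bigoplus_w\tau_w(M\boxtimes N)$, where $w$ runs over the shuffles. We view a shuffle as a word in two letters $\mathsf{m},\mathsf{n}$. Let $\operatorname{ch}(w)$ be the set of positions between two different letters, and $\operatorname{des}(w)\subset\operatorname{ch}(w)$ the set of positions of the pattern $\mathsf{nm}$. Refine the Bruhat order to a total order in which the shuffles beginning with $\mathsf{m}$ come first. Filter $K_F\otimes_RZ=R\otimes_{R_F}e_FZ$ by the submodules generated by $1\otimes e_F\sum_{w'\leq w}\tau_{w'}(M\boxtimes N)$. This is a filtration of the complex $K_\nu\otimes Z$. By the Mackey theorem, its subquotient at $w$ is
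\[
\bigoplus_{F\supset\operatorname{des}(w)}R\otimes_{R_{F\cup\operatorname{ch}(w)}}e_F\,{}^w(M\boxtimes N),
\]
with the natural maps, where ${}^w(M\boxtimes N)$ denotes the restriction twisted by $w$.

Suppose that $w$ begins with $\mathsf{m}$. Put $p=\min\operatorname{ch}(w)$, so that $p\notin\operatorname{des}(w)$. Let $F\supset\operatorname{des}(w)$ with $p\notin F$. The strands between $p$ and the next element of $F\cup\{n\}$ form an initial segment of the strands of $N$, so their weight is in $S_Y$. As $S_Y$ is a semigroup, $e_{F\cup\{p\}}=e_F$ on ${}^w(M\boxtimes N)$. Hence the term for $F\cup\{p\}$ maps isomorphically to the term for $F$, and the subquotient at $w$ is acyclic.

Divide $K_\nu\otimes Z$ by the acyclic subcomplex belonging to all these $w$, and filter the quotient by $p=\min F$. The term for $F=\emptyset$ is $N$ if $M$ has weight zero, and it vanishes otherwise. For a given $p$, let $Z_p$ be the Mackey quotient of $Z$ over $R_{\{p\}}$ in which the first $p$ strands come from $N$. Up to a shift, the subquotient at $p$ is induced from
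\[
\bigoplus_{\gamma\in S_Y,\ |\gamma|=n-p}K_\gamma\otimes_{R_\gamma}e(\nu-\gamma,\gamma)Z_p.
\]
The homology of this complex lies in $\mathcal{Y}$ over $R_{\nu-\gamma}$ because $N\in\mathcal{Y}$, and over $R_\gamma$ by (i). So $K_\nu\otimes Z$ has homology in $\mathcal{Y}$, which is killed by $e_c$.

(2) Suppose that $\gamma$ is a minimal such suffix. Let $H$ be the lowest nonzero homology of $Ce(\nu-\gamma,\gamma)$, which is a bounded complex of projective right modules over $R_{\nu-\gamma}\otimes R_\gamma$. Choose simple $M,N$ with $H\otimes(M\boxtimes N)\neq0$. This tensor product is a homology group of $C\otimes_R(M\circ N)$. By minimality $N$ has no proper suffix in $S_Y$. Since $\gamma\notin S_X$, we get $N\in\mathcal{Y}$ from \eqref{eq:notmixed}. This contradicts (1).

(3) Let $\nu=\beta+\gamma$ with $\beta,\gamma\neq0$. Put $\delta=\prod_{a\leq|\beta|<b}(z_a-z_b)$ and $C'=Ce(\beta,\gamma)[\delta^{-1}]$. This is a complex of flat right modules over $R_\beta\otimes R_\gamma$. We claim that $H_k(C')=0$ for $k>0$.

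If $(\bi,\bm{j})$ is a word of $H_*(C')$, then $\bi\bm{j}$ and $\bm{j}\bi$ are words of $H_*(C)$ by \eqref{eq:support}. By (2), neither $\bi$ nor $\bm{j}$ has a suffix in $S_Y$. This proves the claim if $\beta$ or $\gamma$ lies in $S_Y$. Otherwise it shows that $C'\otimes(K_F\boxtimes K_{F'})$ is acyclic unless $F=F'=\emptyset$. Together with (ii), this gives quasi-isomorphisms
\[
C'\simeq C'\otimes(K_\beta\boxtimes K_\gamma)\simeq(C\otimes_RZ)[\delta^{-1}],\qquad Z=\overline{R}_\beta\circ\overline{R}_\gamma\in\mathcal{X}.
\]
By the minimality of $\alpha$, the module $Z$ has no proper suffix in $S_Y$. So $C\otimes_RZ=e_cZ$ lies in degree zero, and the claim follows.

By the claim and \eqref{eq:support}, the $\mathbb{C}[z_1,\dots,z_n]$-module $\bigoplus_{k>0}H_k(C)$ is supported on the line $z_1=\dots=z_n$. If it is nonzero, localize at a minimal prime of its support. We obtain a complex of finite free modules, of length at most $n-1$, over a regular local ring of dimension at least $n-1$. Its higher homology is nonzero and of finite length. This is impossible by the acyclicity lemma of Peskine and Szpiro \cite[Lemme I.1.8]{PS}.
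\end{proof}

\subsection{Splitting of a quotient of $R_\alpha$}
Put $R=R_\alpha$, $K=K_\alpha$ and $\overline{R}=\overline{R}_\alpha$. Let $J\subset R$ be the ideal generated by the $e_c$ with $c$ mixed. Let $R_X$ and $R_Y$ be the largest quotient algebras of $R$ which lie in $\mathcal{X}$ and in $\mathcal{Y}$.

\begin{lem}\label{lem:split}
We have $R/J=R_X\times R_Y$.
\end{lem}
\begin{proof}
Let $a\in\sB(X)$ have weight $\alpha$. By Proposition \ref{prop:complex} (3), $e_aK$ is a projective resolution of $e_a\overline{R}$. Let $v\in\Um_\cA$ be its Euler characteristic, with the shift for which $[e_aR]=G^\low(a)$. For $\gamma\in S_Y$ with $\gamma<\alpha$, we have $X_\gamma=0$ and hence $\Um_\gamma\subset\Um Y^+$. The higher terms of $e_aK$ are induced, so $v\in G^\low(a)+\Um^+Y^+$. Since $e_a\overline{R}$ has no proper suffix in $S_Y$, we also have $v\perp\Um^+Y^+$. These two properties determine $v$. As $G^\low(a)\perp Y$, the element $\pi_XG^\low(a)$ has both. Thus $v\in X$, and by \ref{ss:cat} we get $e_a\overline{R}e_b=0$ for $b\in\sB(Y)$. In other words, $e_aRe_b$ lies in $\Omega=\ker(e_aR\to e_a\overline{R})$.

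For $b\in\sB(Y)$, we have $\Omega\otimes_RL_b=\operatorname{Tor}_1(e_a\overline{R},L_b)=0$ by Proposition \ref{prop:complex} (1). For $a'\in\sB(X)$, we have $\Omega\otimes_RL_{a'}=0$, because $\Omega$ is generated by the $\Omega e_F$ with $F\neq\emptyset$, and $e_FL_{a'}=0$. By the graded Nakayama lemma $\Omega=\Omega J$. Hence $e_aRe_b\subset J$, and the anti-involution gives $e_bRe_a\subset J$.
\end{proof}

\begin{lem}\label{lem:inj}
The natural map $\fL_\alpha\to\tr R_X\oplus\tr R_Y$ is injective.
\end{lem}
\begin{proof}
For $\xi\in R$, let $\Pi_F(\xi)\in\tr R$ be the Hattori-Stallings trace of right multiplication by $\xi$ on the projective left module $K_F$. Then $\Pi=\sum_F(-1)^{|F|}\Pi_F$ is an endomorphism of $\tr R$. If $c$ is mixed, then $\overline{R}e_c=0$ by \eqref{eq:notmixed}, so $Ke_c$ is contractible by Proposition \ref{prop:complex} (3). Hence $\Pi$ kills $e_cRe_c$, and it factors through $\tr(R/J)$. By Lemma \ref{lem:split} it suffices to show that $\Pi$ is the identity on $\fL_\alpha$.

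As a left $R_F$-module, $R$ has the basis $\tau_w$ indexed by minimal coset representatives. In this basis, right multiplication by $e(\bi)z_1^{k_1}\cdots z_n^{k_n}$ is triangular, and its diagonal entries are the permuted monomials. So $\Pi_F(f_{i_1,k_1}\cdots f_{i_n,k_n})$ is computed as follows. Apply the $|F|$ times iterated coproduct of the free algebra on primitive generators $f_{i,k}$, keep the weight components allowed by $F$ and $e_F$, and multiply in $T$. In these components all $|F|+1$ factors have nonzero weight. Lie polynomials are primitive, so $\Pi_F$ vanishes on $\fL_\alpha$ for $F\neq\emptyset$. Finally $\Pi_\emptyset$ is the identity.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Consider the submodules
\[
\fM_X=\ker(\fL_\alpha\to\tr R_Y),\qquad\fM_Y=\ker(\fL_\alpha\to\tr R_X).
\]
They are stable under $\partial$, because an ideal generated by idempotents is stable under derivations. By Lemma \ref{lem:inj}, $\fM_X\cap\fM_Y=0$.

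We show that $\rho(\fM_X)\neq0$, using Lemma \ref{lem:min}. Suppose first that $\alpha\in\Theta_X$. Since $X_\alpha\perp Y$, the space $X_\alpha$ lies in the span of the $G^\low(c)$ with $c\notin\sB(Y)$. By \eqref{eq:chern}, $\fM_X$ contains the image of $\mathfrak{x}_\alpha\neq0$, and $\rho$ is injective on $\fn$. Otherwise the root $\alpha$ is $\beta+\gamma$ with $\beta,\gamma\in\Theta_X$. Neither $\beta$ nor $\gamma$ lies in $S_Y$, so $e(\beta,\gamma)$ and $e(\gamma,\beta)$ vanish in $R_Y$. Hence $\fM_X\supset[\fL_\beta,\fL_\gamma]$, and Lemma \ref{lem:nonzero} (1) applies.

In the same way, with suffixes in place of prefixes, $\rho(\fM_Y)\neq0$. This contradicts Theorem \ref{thm:top}. Therefore $S_X\cap S_Y=\emptyset$, and Lemma \ref{lem:pure} completes the proof.
\end{proof}

\end{document}
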